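\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title[Generating pairs of large girth]{One Commutator Gives Generating Pairs\\
of Large Girth in Thompson's Group \(F\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Brin's theorem that suitable
2-markings of Thompson's group \(F\) converge to the free group of
rank 2. One generator is a translation of the line. The other is
prescribed near the two ends of its support, and a single commutator
identity shows that the pair generates \(F\) whatever happens in
between. The space in between is used to exclude short relations.
\end{abstract}

\maketitle

\section{Introduction}

A \(k\)-marking of a group is an ordered list of \(k\) elements that
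generate it. A relation of the marking is a non-empty reduced word in
\(k\) letters and their inverses that evaluates to the identity on the
list. Marked groups form a space in which two points are close when
their relations agree up to a large length; see \cite{CG}. In
particular, a sequence of \(k\)-marked groups converges to the free
group, marked by a basis, exactly when every given word is a relation
for only finitely many terms.

Akhmedov, Stein and Taback \cite{AST} showed that for \(k\ge3\) the
free group of rank \(k\) is a limit of markings of Thompson's group
\(F\). Brin \cite{Brin} settled the case \(k=2\), answering a question
of Sapir. We give a new proof of his result.

\begin{thm}[Brin]\label{THM}
For every \(n\), some generating pair of \(F\) has no relation of
length at most \(n\). Hence there are 2-markings of \(F\) that converge
to the free group of rank 2.
\end{thm}

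The argument in \cite{Brin} rests on a long calculation. The simplest
earlier proof known to us is Lodha's \cite[Section 4]{Lodha}, whose
method also applies to many other groups. It starts from the theorem
of Brin and Squier \cite{BS} that \(F\) satisfies no law, and uses an
embedding of direct powers of \(F\) in \([F,F]\) to perturb both
standard generators. To see that the new pair generates, it takes
words that generate the subgroup supported in a unit interval, and
keeps the perturbation away from the images of that interval under
their prefixes. It then recovers every commutator in that subgroup,
and appeals to the description of its commutator subgroup by supports.

The proof below needs none of these steps. Only one generator is
changed, and only one commutator has to be recovered, by a one-line
identity. The only fact that we quote is the description of \(F\) as a
group of homeomorphisms with its two standard generators.

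Several of the ideas have earlier sources. Altering standard generators
far out along the line, and using commutators to cancel the alteration,
is the plan of both \cite{Brin} and \cite{Lodha}. Isolating an element
by commuting with a distant translate goes back at least to
\cite{NN}. Defining a map along the intended trajectory of a word,
with the other generator held fixed, is taken from
\cite[Section 3]{AST}; compare also \cite{Abert}. The generating set
for \([F,F]\) that appears in Section \ref{GenSec} is known in
substance; see \cite{HP}. Our contribution is Lemma \ref{GenLem} with
its direct proof, which makes the trajectory method work in rank 2.
Golan \cite{Golan} has a general and much deeper criterion for
generating \(F\), which we do not use.

Section \ref{Outline} reduces the theorem to two independent
statements, and Section \ref{Details} proves them. For general
information on \(F\), see \cite{CFP}.

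\section{Outline}\label{Outline}

We take \(F\) to be the group of increasing piecewise linear
homeomorphisms of \(\R\) that have finitely many breakpoints, all at
dyadic rationals, have powers of 2 as slopes, and are integer
translations near \(-\infty\) and near \(+\infty\). Maps act on the
right. The group is generated by the maps \(a\) and \(x_0\) given by
\[
ta=t+1,\qquad
tx_0=\begin{cases} t, & t\le0,\\ 2t, & 0\le t\le1,\\ t+1, & t\ge1.\end{cases}
\]
This is the usual action on \((0,1)\), with the usual generators, after
a change of coordinate \cite[Section 3]{BB}. For \(i\in\Z\) put
\(x_i=a^{-i}x_0a^i\). Thus \(x_i\) is the identity on \((-\infty,i]\)
and agrees with \(a\) on \([i+1,\infty)\).

\subsection{Getting generators}

We keep \(a\) and stretch \(x_0\) apart, leaving a gap in which
anything is allowed.

\begin{lemma}\label{GenLem}
Let \(m\) be an integer, and let \(b\in F\) satisfy
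\begin{equation}\label{Ends}
b=x_0\ \text{ on }(-\infty,1],\qquad\qquad b=x_m\ \text{ on }[m,\infty).
\end{equation}
Then \(a\) and \(b\) generate \(F\).
\end{lemma}

The reason is that a translate of \(ba^{-1}\) has support that overlaps
the support of \(b\) only where both maps are standard. Their
commutator therefore does not depend on what is put in the gap.

\subsection{Avoiding relations}

The gap \([1,m]\) can be as long as we like. We fill it so that one
long word moves a point along a path that never meets itself.

\begin{prop}\label{PROP}
For every \(n\ge1\) there are an integer \(m\) and an element
\(b\in F\) satisfying \eqref{Ends} such that \((a,b)\) has no relation
of length at most \(n\).
\end{prop}

By Lemma \ref{GenLem}, the pairs given by Proposition \ref{PROP}
generate \(F\). This gives Theorem \ref{THM}.

\section{Details}\label{Details}

\subsection{Proof of Lemma \ref{GenLem}}\label{GenSec}

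Write \([g,h]=g^{-1}h^{-1}gh\). The support of a map is the set of
points that it moves. Maps with disjoint supports commute, and so
\begin{equation}\label{Conj}
g^{-1}hg=k^{-1}hk\quad\text{whenever \(g\) and \(k\) agree on the support of \(h\).}
\end{equation}
For instance, \(x_0^{-1}x_jx_0=a^{-1}x_ja=x_{j+1}\) for \(j\ge1\).

Let \(G=\langle a,b\rangle\), and put \(y=x_0a^{-1}\) and
\(f=a^mba^{-m-1}\in G\). By \eqref{Ends}, \(f\) agrees with \(y\) on
\([0,\infty)\), which contains the support of \(b\). Also \(b\) agrees
with \(x_0\) on \((-\infty,1]\), which contains the support of \(y\).
Using \eqref{Conj} twice, we get
\[
[b,f]=b^{-1}(y^{-1}by)=(x_0^{-1}y^{-1}x_0)y=[x_0,a^{-1}]=x_0^{-1}x_{-1}.
\]
Conjugating by powers of \(a\) shows that every \(x_j^{-1}x_{j-1}\)
lies in \(G\). Products of these telescope, so \(G\) contains
\[
N=\langle\, x_j^{-1}x_i \mid i,j\in\Z\,\rangle .
\]

The elements of \(N\) have bounded support, and \(a\) normalizes \(N\).
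To see that \(x_0\) does too, take \(g\in N\) and an integer \(j\ge1\)
to the right of its support. Then \(x_j\) and \(x_{j+1}\) commute with
\(g\). The element \(q=x_j^{-1}x_0\) of \(N\) satisfies
\(x_0=x_jq=qx_{j+1}\), so both \(x_0^{-1}gx_0=q^{-1}gq\) and
\(x_0gx_0^{-1}=qgq^{-1}\) lie in \(N\).

Thus \(N\) is normal in \(F\), and \(F/N\) is abelian because
\([x_0,a^{-1}]\in N\). So \(b=ga^rx_0^s\) for some \(g\in N\) and
\(r,s\in\Z\). Comparing the two sides near \(-\infty\) gives \(r=0\),
and comparing them near \(+\infty\) then gives \(s=1\). Hence
\(x_0=g^{-1}b\in G\), and \(G=F\). \qed

\subsection{Proof of Proposition \ref{PROP}}\label{RelSec}

Choose a reduced word \(W=s_1\cdots s_L\) in \(\alpha^{\pm1}\) and
\(\beta^{\pm1}\) that contains every reduced word of length at most
\(n\) as a subword. (List those words, and between neighbors insert a
letter that cancels with neither.) Put \(\epsilon=2^{-L}\),
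\(m=2L+4\), \(t_0=L+3\), and
\[
t_j=\begin{cases}
t_{j-1}+1, & s_j=\alpha,\\
t_{j-1}-1, & s_j=\alpha^{-1},\\
t_{j-1}+\epsilon, & s_j=\beta\text{ or }\beta^{-1}.
\end{cases}
\]
The points \(t_0,\dots,t_L\) are multiples of \(\epsilon\) in
\((2,m)\), and they are distinct. Indeed, let \(i<j\). If
\(s_{i+1}\cdots s_j\) involves \(\beta^{\pm1}\), then \(t_j-t_i\) is
not an integer, since \(L\epsilon<1\). If it does not, then it is a
non-zero power of \(\alpha\), and \(t_j-t_i\) is the exponent.

We require of \(b\) that
\begin{equation}\label{Steps}
t_{j-1}b=t_j\ \text{ if }s_j=\beta,\qquad\qquad
t_jb=t_{j-1}\ \text{ if }s_j=\beta^{-1}.
\end{equation}
Call a maximal subword \(s_{i+1}\cdots s_j\) that is a non-zero power
of \(\beta\) a \emph{run}. Its points \(t_i,\dots,t_j\) are all the
multiples of \(\epsilon\) in \([t_i,t_j]\). The conditions coming from
the run prescribe an increasing partial map of this interval into
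itself, namely a shift by \(\epsilon\) or by \(-\epsilon\). Since \(W\)
is reduced, different runs are separated by at least one letter. They
therefore have no point in common, and so their intervals are disjoint.
It follows that \eqref{Steps}, together with \(1b=2\) and \(mb=m\),
prescribes a strictly increasing map between two finite sets of dyadic
rationals.

Any two compact intervals with dyadic endpoints can be cut into the
same number of pieces whose lengths are powers of 2: cut both into
pieces of one small such length, and bisect until the numbers match.
Do this between consecutive prescribed points and between their images,
and map the pieces affinely in order. This defines \(b\) from
\([1,m]\) onto \([2,m]\), and \eqref{Ends} extends it to an element of
\(F\).

Substitute \(a\) for \(\alpha\) and \(b\) for \(\beta\). Each letter
\(s_j\) now takes \(t_{j-1}\) to \(t_j\), so each non-empty subword
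\(s_{i+1}\cdots s_j\) takes \(t_i\) to \(t_j\ne t_i\). Thus no subword
of \(W\) is a relation of \((a,b)\). \qed

\subsection{Higher ranks}

The same proof gives the theorem of \cite{AST} for \(k\ge3\). In
Section \ref{RelSec}, use letters
\(\alpha,\beta_1,\dots,\beta_{k-1}\), let every \(\beta_l^{\pm1}\)
advance the path by \(\epsilon\), and build \(b_l\) from the runs of
\(\beta_l\). Then \((a,b_1,\dots,b_{k-1})\) has no relation of length
at most \(n\), and \(a\) and \(b_1\) already generate \(F\) by Lemma
\ref{GenLem}.

\end{document}
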